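\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\rh}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp rates of normal approximation for subgraph count\\
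in random graphs and hypergraphs
\footnotetext{2020 MS Classification: 05C65, 05C80, 60F05.\\
{\it Key words and phrases}: random hypergraph, subgraph count, optimal
convergence rate, Stein's method, cumulants.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of copies of a fixed hypergraph is studied in the random
hypergraph whose edge probabilities depend on the edge size. We prove a
normal approximation bound, common to the Wasserstein and Kolmogorov
distances, that holds for all edge probabilities and improves the bounds of
Michalczuk, Nieradko and Serafin. The bound is a sum of two explicit terms,
and we match it from below unless these terms are of the same order. Next we
turn to the homogeneous model. In particular, we find the exact order of both
distances in $\mathbb G(n,p)$, for every graph $G$ and every $p$. The rate of
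Barbour, Karo\'nski and Ruci\'nski turns out to be optimal, except when $G$
is not a matching and $p$ approaches $(3e_G-2)/(3e_G-1)$. At this point the
true rate is $n^{-2}$ instead of $n^{-1}$.
\end{abstract}

\section{Introduction}

Let $\p=(p_1,\ldots,p_n)\in(0,1)^n$. The random hypergraph $\rh(n,\p)$ is
obtained by declaring each non-empty set $e\subseteq[n]=\{1,\ldots,n\}$ an
edge with probability $p_{|e|}$, all choices being independent. For a fixed
hypergraph $H$ with at least one edge, let $Z_H^n$ be the number of copies of
$H$ in $\rh(n,\p)$, and let $\widetilde Z_H^n$ be its standardization. We ask
for the order of the Wasserstein distance $d_W$ and the Kolmogorov distance
$d_K$ between $\widetilde Z_H^n$ and a standard normal variable $\cN$.

If $H=G$ is a graph, this is a question about the binomial random graph
$\mathbb G(n,p)$. Ruci\'nski \cite{Ruc} characterized asymptotic normality in
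that model, and Barbour, Karo\'nski and Ruci\'nski \cite{BKR} obtained the
rate
\begin{equation}\label{eq:BKR}
\Big((1-p)\min_{F\subseteq G:\,e_F\geq1}n^{v_F}p^{e_F}\Big)^{-1/2}
\end{equation}
for bounded Lipschitz test functions. Here $v_F$ and $e_F$ count the vertices
and the edges of $F$. For the Kolmogorov distance the same rate is due to
R\"ollin \cite{R} in the case of triangles and to Privault and Serafin
\cite{PS} in general; see \cite{ER,ERTZ} for other proofs and \cite{CSZ} for
recent bounds under local dependence. Much less is known about lower bounds.
Since the count is an integer, the distances cannot be of smaller order than
$1\wedge(\Var[Z_G^n])^{-1/2}$. This settles the edge count (cf.\ \cite{LLL}),
but it is usually far below \eqref{eq:BKR}. Finer information is available
when $p$ is fixed: the asymptotics of the third cumulant \cite{FMN}, local
limit theorems for connected graphs \cite{B1,B2,SS}, and a local Edgeworth
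expansion for triangles \cite{Is}. For local limit theorems in sparse graphs
see \cite{CHZ}.

Ruci\'nski's theorem was extended to uniform hypergraphs by de Jong
\cite{dJ}, and the appearance of $H$ in $\rh(n,\p)$ was studied in
\cite{Dewar}. The work closest to ours is that of Michalczuk, Nieradko and
Serafin \cite{MNS}. They characterized asymptotic normality of
$\widetilde Z_H^n$ for all $H$ and $\p$, and proved
\cite[Theorem 3.3]{MNS} that
\begin{equation}\label{eq:MNS}
d_W\lesssim\Phi^{-1/4}+\sum_{e\in E(H)}t_e^{1/2}\wedge\lambda_e^{-1/2},
\qquad
d_K\lesssim\Phi^{-1/5}+\sum_{e\in E(H)}t_e^{1/3}\wedge\lambda_e^{-1/2}.
\end{equation}
Up to constants, $\Phi$ is the smallest expected count of a subhypergraph of
$H$, $\lambda_e$ is the expected number of missing edges of size $|e|$, and
$t_e\leq1$ is, for $p_{|e|}$ bounded away from zero, the share of the variance
that is linear in the edges of that size (see Section \ref{sec:basic}). To our
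knowledge these are the best bounds available for arbitrary $\p$. It is noted
in \cite{MNS} that they are not always optimal, and that the graph rate is
believed to be optimal when $p$ is separated from $1$.

The aim of this article is to find the true rates. We prove a bound which
implies that both distances are at most a constant times
\begin{equation}\label{eq:simple}
\Phi^{-1/2}+\sum_{e\in E(H)}t_e\wedge\big(t_e^{3/2}\lambda_e^{-1/2}\big),
\end{equation}
so that every term of \eqref{eq:MNS} is improved. The bound has two parts,
corresponding to a positive and a negative contribution to the skewness, and
we show that it is sharp unless they have the same order. In the remaining
case the two contributions may cancel. We locate the cancellation in the
homogeneous model and describe it completely for graphs: if $G$ is not a
matching, then, uniformly in $p\in(0,1)$,
\[
d_W\approx d_K\approx\Big(\Big|p-\frac{3e_G-2}{3e_G-1}\Big|+\frac1n\Big)
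\bigg(1\wedge\Big((1-p)\min_{F\subseteq G:\,e_F\geq1}n^{v_F}p^{e_F}\Big)^{-1/2}\bigg),
\]
while for matchings the first factor is absent.

The exponents in \eqref{eq:MNS} result from discarding those terms of the
Hoeffding decomposition in which an almost certain edge occurs together with
other edges. We keep all terms, and combine Stein's method with the covariance
identity that comes from the discrete Clark--Ocone formula, as in \cite{PT}.
The resulting polynomials have non-negative coefficients, and we control them
through expectations of their derivatives, in the spirit of \cite{KV}. The
Kolmogorov distance is reached by the random kernel technique and the
recursive inequality of \cite{CS,CRX}. The same identity, expanded one step
further, gives the lower bound. Stein's method was used for lower bounds by
Hall and Barbour \cite{HB} for independent summands, and by Nourdin and
Peccati \cite{NP} on Wiener chaos. In the homogeneous model we also use the
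cumulant bound of \cite{FMN}, and we estimate the characteristic function by
decoupling and a high-order Taylor expansion, two devices taken from
\cite{B1,B2,SS}.

Section 2 contains basic estimates and notation, and the results are stated
and discussed in Section 3. The general upper and lower bounds are proved in
Sections 4 and 5, and Section 6 treats the homogeneous model. Two standard
facts about the distances are collected in the Appendix.

\section{Preliminaries}

\subsection{Basic properties of the model}\label{sec:basic}

Isolated vertices of $H$ do not affect $\widetilde Z_H^n$. We assume that
there are none, and identify hypergraphs with their edge sets. We write
$x\lesssim y$ if $x\leq Cy$ for all $n\geq n_0$ and all $\p$ in the range
under consideration, with $C$ and $n_0$ depending only on $H$. The relation
$x\approx y$ means $x\lesssim y\lesssim x$.

Let $\cA$ be the family of copies of $H$ with vertices in $[n]$, and let $\cE$
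be the set of all their edges. For an edge $e$ put $p_e=p_{|e|}$ and
$q_e=1-p_e$, and let $X_e$ be the indicator that $e$ is present. For a set $S$
of edges put $X_S=\prod_{e\in S}X_e$ and $P_S=\prod_{e\in S}p_e$. We
abbreviate
\[
Z=Z_H^n=\sum_{A\in\cA}X_A,\qquad \mu=\E[Z],\qquad\sigma^2=\Var[Z],\qquad
W=\widetilde Z_H^n=\frac{Z-\mu}{\sigma},
\]
and define
\[
\Phi=\min_{F\subseteq H:\,e_F\geq1}n^{v_F}P_F,\qquad
\rho=\Big(\max_{F\subseteq H:\,e_F\geq1}\frac{1-P_F}{n^{v_F}P_F}\Big)^{1/2}.
\]
Summing $\Cov(X_A,X_B)=P_H^2(1-P_{A\cap B})/P_{A\cap B}$ over pairs of copies
gives the known estimates (see \cite{Dewar} and \cite[Section 2.1]{MNS})
\begin{equation}\label{eq:musigma}
\mu\approx n^{v_H}P_H,\qquad \sigma\approx\rho\mu .
\end{equation}
We call an edge \emph{sparse} if $p_e\leq1/3$, and \emph{dense} otherwise. Let
\[
\lambda_e=q_en^{|e|},\qquad a_e=\frac{1}{\rho\, n^{|e|}},\qquad
t_e=\lambda_ea_e^2=\frac{q_e}{\rho^2n^{|e|}}.
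\]
Taking for $F$ a single edge in the definition of $\rho$, we see that
\begin{equation}\label{eq:t}
t_e\leq1,\qquad q_ea_e=\rho t_e\leq\rho .
\end{equation}
The rates will be expressed by means of
\begin{equation}\label{eq:Delta}
\Lambda=\sum_{e\in E(H):\,p_e>1/3}t_e(1\wedge a_e),\qquad
\Delta=(1\wedge\rho)+\Lambda .
\end{equation}
Note that $\Delta\lesssim1$.

\subsection{Positive polynomials}

Fix a linear order of $\cE$ in which \emph{all dense edges precede all sparse
edges}. For a function $U$ of $(X_e)_{e\in\cE}$, let $U^e=U|_{X_e=1}$ and
\[
\partial_eU=U|_{X_e=1}-U|_{X_e=0},\qquad
\nabla_eU=\E[\partial_eU\mid X_f:f<e].
\]
Neither $\partial_eU$ nor $\nabla_eU$ depends on $X_e$. The martingale
differences of $U$ are $(X_e-p_e)\nabla_eU$, and therefore
\begin{equation}\label{eq:cov}
\Cov(U,V)=\sum_ep_eq_e\E[\nabla_eU\,\partial_eV],\qquad
\Var[U]\leq\sum_ep_eq_e\E[(\partial_eU)^2].
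\end{equation}
The latter is the Efron--Stein inequality. Unless indicated otherwise, sums
over edges run over $\cE$.

A \emph{positive polynomial} is a linear combination of monomials $X_T$ with
non-negative coefficients. All those that we use have degree bounded in terms
of $H$. The class is closed under sums, products, $\partial_e$ and $\nabla_e$.
Let $\E_S=\E[\,\cdot\mid X_S=1]$. We say that an estimate holds \emph{for
bounded $S$} if, for each fixed $r$, it holds uniformly over $S\subseteq\cE$
with $|S|\leq r$, the constant being allowed to depend on $r$.

\begin{lemma}\label{lem:pos}
Let $U$ be a positive polynomial.
\begin{enumerate}
\item[(i)] If $V\geq0$ and $\E_S[V]\lesssim\alpha$ for bounded $S$, then
$\E_S[UV]+\E_S[UV^f]\lesssim\alpha\E_S[U]$ for bounded $S$ and all $f\in\cE$.
\item[(ii)] $\sum_ep_e\E_S[\partial_eU]\leq\deg(U)\,\E_S[U]$.
\item[(iii)] $\E_S[\nabla_eU]\leq\E_S[\partial_eU]$ and
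$\E_S[\partial_f\nabla_eU]\leq\E_S[\partial_e\partial_fU]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may take $U=X_T$. Part (i) follows from
$\E_S[X_TV]=\E_S[X_T]\E_{S\cup T}[V]$ and $\E_S[V^f]=\E_{S\cup\{f\}}[V]$. Part
(ii) follows from $p_e\leq\E_S[X_e]$. The same inequality gives (iii), because
$\nabla_eX_T$ arises from $\partial_eX_T$ by replacing some variables with
their means.
\end{proof}

The basic positive polynomials are $D_e=\partial_eW$ and $G_e=\nabla_eW$. To
describe their size, put $b_e=\rho$ for sparse $e$ and $b_e=\rho+a_e$ for
dense $e$.

\begin{lemma}\label{lem:D}
For $e\in\cE$ and bounded $S$ we have
\begin{gather}
\E_S[G_e]\leq\E_S[D_e]\lesssim b_e,\qquad
\E_S[1\wedge D_e]\lesssim1\wedge b_e,\label{eq:D}\\
q_eb_e\leq2\rho,\qquad q_eb_e(1\wedge b_e)\lesssim\rho\Delta,\qquad
\sum_ep_e\E[G_e]\approx1/\rho.\label{eq:b}
\end{gather}
If $e$ is dense, then $\E[G_e]=\E[D_e]\approx a_e$, and $G_e\lesssim a_e$
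pointwise.
\end{lemma}

\begin{proof}
We have $D_e=\sigma^{-1}\sum_{A\ni e}X_{A\setminus\{e\}}$. Group the copies
according to $B=A\cap(S\cup\{e\})$. There are boundedly many such sets $B$.
Each contains $e$, is isomorphic to a subhypergraph of $H$, and lies in
$O(n^{v_H-v_B})$ copies. Hence, by \eqref{eq:musigma},
\[
\E_S[D_e]\lesssim\frac1\sigma\max_Bn^{v_H-v_B}\frac{P_H}{P_B}
\approx\frac1\rho\max_B\frac1{n^{v_B}P_B}.
\]
If $B$ contains a sparse edge, then $1-P_B\geq2/3$, so
$(n^{v_B}P_B)^{-1}\leq\frac32\rho^2$. Otherwise $e$ is dense and
$(n^{v_B}P_B)^{-1}\leq3^{e_H}n^{-|e|}$. Together with Lemma
\ref{lem:pos}(iii), this proves \eqref{eq:D}.

The first bound in \eqref{eq:b} follows from \eqref{eq:t}. If $b_e\leq2\rho$,
then $q_eb_e(1\wedge b_e)\leq4\rho(1\wedge\rho)$. If not, then $e$ is dense
and $b_e\leq2a_e$, so $q_eb_e(1\wedge b_e)\leq4\rho t_e(1\wedge a_e)$. Next,
$\sum_ep_e\E[G_e]=\sum_ep_e\E[D_e]=e_H\mu/\sigma$.

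Finally, a dense edge $e$ lies in $\approx n^{v_H-|e|}$ copies. Each of them
contributes $P_H/(p_e\sigma)$ to $\E[D_e]$. It contributes at most
$3^{e_H}P_H/\sigma$ to $G_e$, since its sparse edges come after $e$ and are
averaged out.
\end{proof}

\subsection{Notation}

In addition to the symbols introduced above, we use the following ones.
\begin{itemize}
\item $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$.
\item $d_W=\sup\{|\E[h(W)]-\E[h(\cN)]|:\ h\text{ is $1$-Lipschitz}\}$.
\item $d_K=\sup_{z\in\R}|\P(W\leq z)-\P(\cN\leq z)|$.
\item $d^+=\max\{d_W,d_K\}$ and $d^-=\min\{d_W,d_K\}$.
\item $\varphi(s)=\E[e^{isW}]$, and $\kappa_r$ is the $r$-th cumulant of $W$.
\item $c,C$ are positive constants depending on $H$, which may change from
line to line.
\end{itemize}

\section{Main results}

\subsection{General case}

We begin with the upper bound, which requires no assumption on the edge
probabilities.

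\begin{theorem}\label{thm:upper}
For every hypergraph $H$ and every $\p$,
\[
\max\{d_W,d_K\}\lesssim\Delta=(1\wedge\rho)+
\sum_{e\in E(H):\,p_{|e|}>1/3}\frac{1-p_{|e|}}{\rho^2n^{|e|}}
\Big(1\wedge\frac1{\rho\,n^{|e|}}\Big).
\]
\end{theorem}

Since $\rho\leq\Phi^{-1/2}$ and $a_e=(t_e/\lambda_e)^{1/2}$, the bound
\eqref{eq:simple} follows. The two parts of $\Delta$ have a simple meaning.
The first is, up to constants, the coefficient of variation of $Z$ truncated
at $1$. As for the second, about $\lambda_e$ edges of a dense size $|e|$ are
missing, and each lowers $W$ by about $a_e$ on average. Thus
$\Lambda=\sum\lambda_e(a_e^2\wedge a_e^3)$ is the truncated Lyapunov sum of
these downward jumps.

\begin{theorem}\label{thm:lower}
For every hypergraph $H$ there is a constant $C_0$ such that
\[
d_W\approx d_K\approx\Delta\qquad\text{whenever}\qquad
\Lambda\leq\rho/C_0\quad\text{or}\quad\Lambda\geq C_0\rho .
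\]
\end{theorem}

For instance, if all edges are sparse, then $\Lambda=0$ and both distances are
of order $1\wedge\Phi^{-1/2}$.

\begin{remark}
If $\Lambda\leq C_0\rho$, then $\Delta\approx1\wedge\rho$. Hence
$d^\pm+(1\wedge\rho)\approx\Delta$ for all $\p$, without exception. As
observed in \cite{MNS}, asymptotic normality forces $\rho\to0$, because
$W\geq-\mu/\sigma$. We thus recover the characterization
\cite[Theorem 3.2]{MNS} in the following form: $W$ converges in distribution
to $\cN$ if and only if $\Delta\to0$.
\end{remark}

\subsection{Homogeneous case}

Let now $\p=(p,\ldots,p)$. Denote by $k$ the smallest size of an edge of $H$,
by $m$ the number of edges of $H$ of that size, and put
\[
p^*=\frac{3m-2}{3m-1}.
\]
As we check in Section \ref{sec:homo}, in this model
\begin{equation}\label{eq:homoDelta}
\Delta\approx1\wedge\big((1-p)\Phi\big)^{-1/2}.
\end{equation}
So Theorem \ref{thm:upper} reduces here to the known rate of \cite{BKR,PS} and
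\cite[Theorem 3.6]{MNS}, and the question is whether that rate is attained. We
call $H$ a \emph{matching} if its edges are pairwise disjoint and of equal
size.

\begin{theorem}\label{thm:homo}
In the homogeneous model the following hold uniformly in $p\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $H$ we have $d^-\gtrsim\Delta^2$. Moreover, there is
$C_1=C_1(H)$ such that $d^-\gtrsim|p-p^*|\,\Delta$ whenever
$|p-p^*|\geq C_1/n$.
\item[(b)] If the union of some two distinct edges of $H$ has fewer than $2k$
vertices, then $d^+\lesssim(|p-p^*|+1/n)\,\Delta$.
\item[(c)] If $H$ is a matching, then $d_W\approx d_K\approx\Delta$.
\end{enumerate}
\end{theorem}

Every uniform hypergraph falls under (b) or (c). For uniform $H$, the rate
\eqref{eq:homoDelta} is therefore optimal along a sequence $p=p(n)$ if and
only if $H$ is a matching or $\liminf|p-p^*|>0$. For graphs we have $k=2$, so
that $\Delta^2\approx\Delta/n$ when $|p-p^*|<C_1/n$. Parts (a) and (b) then
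match for every $p$, which gives the following.

\begin{cor}\label{cor:graphs}
Let $G$ be a graph with $m\geq1$ edges. For its count in $\mathbb G(n,p)$,
uniformly in $p\in(0,1)$,
\[
d_W\approx d_K\approx\Big(1\wedge\big((1-p)\Phi\big)^{-1/2}\Big)\times
\begin{cases}
1,&\text{if $G$ is a matching},\\[2pt]
\big|p-\frac{3m-2}{3m-1}\big|+\frac1n,&\text{otherwise}.
\end{cases}
\]
\end{cor}

\begin{remark}
For triangles and fixed $p$, the rate is thus $n^{-1}$ if $p\neq7/8$ and
$n^{-2}$ if $p=7/8$. For graphs and fixed $p$, the leading term of the third
cumulant, which vanishes at $p^*$, was computed in \cite[Chapter 10]{FMN}. If
the graph is also connected, the decay of $\varphi$ that we need is of the
kind established in \cite{B1,B2,SS}, and the triangle case is closely related
to the expansion in \cite{Is}. The point of Corollary \ref{cor:graphs} is that
it is two-sided and covers all graphs and all $p=p(n)$.
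\end{remark}

\begin{remark}
Theorem \ref{thm:homo}(b) shows that the range $\Lambda\approx\rho$ has to be
excluded in Theorem \ref{thm:lower}. For general $H$ and $\p$ we do not
determine the exact order of the distances in that range.
\end{remark}

\section{Upper bounds for distances}

For a positive polynomial $U$ we define another one by
\[
\mathcal TU=\sum_ep_eq_e\,\nabla_eU\,D_e .
\]
We say that $U$ has \emph{slope} $\alpha$ if
$\E_S[\partial_fU]\lesssim\alpha b_f$ for all $f\in\cE$ and bounded $S$.

\begin{lemma}\label{lem:T}
If a positive polynomial $U$ has slope $\alpha$, then $\mathcal TU$ has slope
$\alpha\rho$, and
\[
\Var[U]\lesssim\alpha\rho\,\E[U],\quad
\E[\mathcal TU]\lesssim\rho\,\E[U],\quad
\sum_ep_eq_e\E[\nabla_eU\,D_e(1\wedge D_e)]\lesssim\rho\Delta\,\E[U].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, Lemma \ref{lem:pos}(i) and \eqref{eq:D}, each of the three
left-hand sides is at most a constant times $\sum_ew_e\,p_e\E[\partial_eU]$,
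where $w_e$ equals $\alpha q_eb_e$, $q_eb_e$ and $q_eb_e(1\wedge b_e)$,
respectively. The three estimates now follow from \eqref{eq:b} and Lemma
\ref{lem:pos}(ii).

For positive polynomials $U_1,U_2$ we have
$\partial_f(U_1U_2)\leq(\partial_fU_1)U_2^f+U_1^f\partial_fU_2$. Hence parts
(i) and (iii) of Lemma \ref{lem:pos} give
\[
\E_S[\partial_f(\nabla_eU\,D_e)]\lesssim
b_e\E_S[\partial_e\partial_fU]+\alpha b_e\E_S[\partial_eD_f],
\]
where we used $\partial_fD_e=\partial_eD_f$. Multiply by $p_eq_e$ and sum over
$e$. By $q_eb_e\leq2\rho$ and Lemma \ref{lem:pos}(ii),
\[
\E_S[\partial_f\mathcal TU]\lesssim\rho\,\E_S[\partial_fU]
+\alpha\rho\,\E_S[D_f]\lesssim\alpha\rho\,b_f.\qedhere
\]
\end{proof}

The polynomial $Z/\sigma$ has slope $1$ and mean $\approx1/\rho$. Put
\[
\Gamma_1=\mathcal T(Z/\sigma)=\sum_ep_eq_eG_eD_e,\qquad
\Gamma_2=\mathcal T\Gamma_1 .
\]
By \eqref{eq:cov}, $\E[\Gamma_1]=\Var[W]=1$. Lemma \ref{lem:T} shows that
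$\Gamma_1$ has slope $\rho$, that $\Gamma_2$ has slope $\rho^2$, and that
\begin{gather}
\Var[\Gamma_1]\lesssim\rho^2,\qquad0\leq\E[\Gamma_2]\lesssim\rho,\qquad
\Var[\Gamma_2]\lesssim\rho^4,\label{eq:Gamma}\\
\sum_ep_eq_e\E[G_eD_e(1\wedge D_e)]\lesssim\Delta.\label{eq:Lyap}
\end{gather}

Let $g$ be a function with a locally absolutely continuous derivative. Then
$\partial_eg(W)$ equals $g(W+D_e)-g(W)$ if $X_e=0$, and $g(W)-g(W-D_e)$ if
$X_e=1$. By \eqref{eq:cov} and Taylor's formula,
\begin{equation}\label{eq:Stein}
\E[Wg(W)]=\E[\Gamma_1g'(W)]+\E\int_\R K(y)g''(W+y)\,dy,
\end{equation}
where
\[
K(y)=\sum_ep_eq_e\big(\I_{\{y\geq0\}}-X_e\big)G_e\,(D_e-|y|)_+ .
\]
The next estimate is used for both the upper and the lower bound.

\begin{lemma}\label{lem:K}
It holds that
\[
\int_\R\frac{\Var[K(y)]}{1+y^2}\,dy\lesssim\rho^2\Delta .
\]
\end{lemma}

\begin{proof}
Both $x\mapsto(x-|y|)_+$ and $x\mapsto x-(x-|y|)_+$ are non-negative and
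non-decreasing on $[0,\infty)$. Since $G_e$ and $D_e$ are non-negative and
non-decreasing in $X_f$, it follows that
\[
0\leq\partial_f\big(G_e(D_e-|y|)_+\big)\leq
\partial_f(G_eD_e)\,\I_{\{|y|\leq D_e^f\}}.
\]
Separating the term $e=f$ in $K(y)$, we get
\[
|\partial_fK(y)|\leq J_f(y)+p_fq_fG_fD_f\I_{\{|y|\leq D_f\}},\qquad
J_f(y)=\sum_ep_eq_e\partial_f(G_eD_e)\I_{\{|y|\leq D_e^f\}}.
\]
Note that $J_f(y)\leq\partial_f\Gamma_1$, and that
$\int_{|y|\leq x}(1+y^2)^{-1}dy\leq\pi(1\wedge x)$. By the Efron--Stein
inequality, the integral in the lemma is therefore at most $2\pi(S_1+S_2)$,
where
\begin{align*}
S_1&=\sum_{e,f}p_eq_ep_fq_f
\E\big[\partial_f(G_eD_e)\,\partial_f\Gamma_1\,(1\wedge D_e^f)\big],\\
S_2&=\sum_f(p_fq_f)^3\E\big[G_f^2D_f^2(1\wedge D_f)\big].
\end{align*}
We remove the factors one at a time by Lemma \ref{lem:pos}(i), starting from
the right. Using \eqref{eq:D}, \eqref{eq:b}, the slope of $\Gamma_1$ and Lemma
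\ref{lem:pos}(ii), we obtain
\begin{align*}
S_1&\lesssim\sum_ep_eq_e(1\wedge b_e)\sum_f(\rho\,q_fb_f)\,p_f
\E[\partial_f(G_eD_e)]
\lesssim\rho^2\sum_ep_eq_e(1\wedge b_e)\E[G_eD_e]\\
&\lesssim\rho^2\sum_eq_eb_e(1\wedge b_e)\,p_e\E[G_e]\lesssim\rho^2\Delta,\\
S_2&\lesssim\sum_f(q_fb_f)^3(1\wedge b_f)\,p_f\E[G_f]\lesssim\rho^2\Delta.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Since $d^+\leq2$, we may assume $\rho\leq1$, and then $\rho\leq\Delta$. For a
test function $h$, let $g$ be the bounded solution of the Stein equation
$g'(x)-xg(x)=h(x)-\E[h(\cN)]$. By \cite[Lemma 2.4]{CGS}, we have
$|g|,|g'|\leq2$ if $0\leq h\leq1$, and $|g|,|g'|,|g''|\leq2$ if $h$ is
$1$-Lipschitz.

By \eqref{eq:Gamma}, $|\E[(\Gamma_1-1)g'(W)]|\lesssim\rho$. Next, for $x>1$,
\[
\Big|\int_1^x(x-y)g''(W\pm y)\,dy\Big|
=\Big|\int_1^x\big(g'(W\pm y)-g'(W\pm1)\big)\,dy\Big|\leq4x .
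\]
By \eqref{eq:Lyap}, the range $|y|>1$ thus contributes $O(\Delta)$ to
\eqref{eq:Stein}. Consequently,
\begin{equation}\label{eq:red}
|\E[h(W)]-\E[h(\cN)]|\leq C\Delta+\Big|\E\int_{-1}^1K(y)g''(W+y)\,dy\Big|.
\end{equation}
Also by \eqref{eq:Lyap}, $\int_{-1}^1\E|K(y)|\,dy\lesssim\Delta$. This proves
$d_W\lesssim\Delta$.

For the Kolmogorov distance, take $z\in\R$ and $\delta>0$. Let $h$ be equal to
$1$ on $(-\infty,z]$, equal to $0$ on $[z+\delta,\infty)$, and linear in
between. Differentiating the Stein equation gives
$|g''(x)|\leq2+2|x|+\delta^{-1}\I_{[z,z+\delta]}(x)$. The variable $W$ falls
into any interval of length $\delta$ with probability at most $\delta+2d_K$.
Hence
\[
\sup_{|y|\leq1}\E|g''(W+y)|\lesssim1+\frac{d_K}\delta,\qquad
\E\int_{-1}^1g''(W+y)^2\,dy\lesssim1+\frac1\delta .
\]
In \eqref{eq:red}, write $K=\E[K]+(K-\E[K])$. We apply the first of these
estimates to the first summand. To the other summand we apply the
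Cauchy--Schwarz inequality, Lemma \ref{lem:K} and the second estimate. Since
$d_K\leq\delta+\sup_z|\E[h(W)]-\E[h(\cN)]|$, we arrive at
\[
d_K\leq\delta+C\Delta\Big(1+\frac{d_K}\delta\Big)
+C\rho\sqrt\Delta\,\big(1+\delta^{-1/2}\big),
\]
with $C$ independent of $\delta$. The choice $\delta=2C\Delta$ yields
$d_K\leq\frac12d_K+O(\Delta)$, which ends the proof.
\end{proof}

\begin{example}
Let $H$ consist of an edge of size $2$ and a loop at one of its ends. Take
$p_1=1-n^{-2-\alpha}$ with $\alpha>0$, and $p_2=1-n^{-1}$. Then
$\rho\approx n^{-3/2}$. For the loop, $t_e\approx n^{-\alpha}$ and
$a_e\approx n^{1/2}$. For the other edge, $t_e\approx1$ and
$a_e\approx n^{-1/2}$. Thus $\Lambda/\rho\to\infty$, and Theorems
\ref{thm:upper} and \ref{thm:lower} give
\[
d_W\approx d_K\approx n^{-\alpha}+n^{-1/2}.
\]
The case $\alpha=1$ is \cite[Example 4.1]{MNS}, where \eqref{eq:MNS} gives
$n^{-1/4}$ for $d_W$ and $n^{-1/5}$ for $d_K$. The true order of both is
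$n^{-1/2}$.
\end{example}

\section{Lower bounds for distances}

Let $\chi(x)=x^2/(1+x)$ for $x\geq0$. This function is convex and increasing,
and $\frac12x(1\wedge x)\leq\chi(x)\leq x(1\wedge x)$. Define
\[
y_e=p_eq_e\E[G_e\chi(D_e)],\qquad
\gamma=2\E[\Gamma_2]+\sum_e(q_e-p_e)y_e .
\]
With $x^2$ in place of $\chi(x)$, the number $\gamma$ would equal $\E[W^3]$,
so it is a truncated skewness. We first show that the distances detect it, and
then estimate its size.

\begin{proposition}\label{prop:gamma}
If $\rho\leq1$, then $|\gamma|\lesssim d^-+\rho\sqrt\Delta$.
\end{proposition}

\begin{proof}
Put $R=d^-+\rho\sqrt\Delta$, and note that $\rho^2\leq\rho\Delta\lesssim R$.
Fix a Schwartz function $g$, on which constants may depend, and let
$\bar g(x)=\E[g(x+\cN)]$. Identity \eqref{eq:Stein} can be written as
\begin{equation}\label{eq:three}
\E[Wg(W)-g'(W)]=\Cov(\Gamma_1,g'(W))
+\int_\R\Cov\big(K(y),g''(W+y)\big)\,dy+\E[\psi(W)],
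\end{equation}
where $\psi(x)=\int\E[K(y)]g''(x+y)\,dy$. The left-hand side vanishes when $W$
is replaced by $\cN$, so it is $O(d^-)$ by Proposition \ref{prop:test}. We
treat the three terms on the right in turn.

We have $|\partial_eg'(W)-D_eg''(W)|\lesssim D_e(1\wedge D_e)$. Hence
\eqref{eq:cov}, Lemma \ref{lem:T} with $U=\Gamma_1$, \eqref{eq:Gamma} and
Proposition \ref{prop:test} give
\[
\Cov(\Gamma_1,g'(W))=\E[\Gamma_2g''(W)]+O(\rho\Delta)
=\E[\Gamma_2]\,\bar g''(0)+O(R).
\]

Since $\E[W^2]=1$, we have $\E\int(1+y^2)g''(W+y)^2\,dy\lesssim1$. By the
Cauchy--Schwarz inequality and Lemma \ref{lem:K}, the second term is
$O(\rho\sqrt\Delta)$.

Finally, $X_e$ is independent of $(G_e,D_e)$, so
\[
\psi(x)=\sum_ep_eq_e\E\Big[G_e\Big\{q_e\big(g(x+D_e)-g(x)\big)
+p_e\big(g(x)-g(x-D_e)\big)-D_eg'(x)\Big\}\Big].
\]
As $\E[\Gamma_1]=1$, this shows that $\|\psi'\|\leq2\|g''\|$ both in $L^1$ and
in $L^\infty$. Thus $\E[\psi(W)]=\E[\psi(\cN)]+O(d^-)$. Altogether,
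\eqref{eq:three} becomes
\begin{multline*}
\E[\Gamma_2]\,\bar g''(0)+\sum_ep_eq_e\E\Big[G_e\Big\{
q_e\big(\bar g(D_e)-\bar g(0)\big)\\
+p_e\big(\bar g(0)-\bar g(-D_e)\big)-D_e\bar g'(0)\Big\}\Big]=O(R).
\end{multline*}
We apply this to $g(x)=-4\sqrt2e^{-x^2/2}$, for which
$\bar g(x)=-4e^{-x^2/4}$, and then to its derivative. With
$\omega(x)=4(1-e^{-x^2/4})$, the two conclusions read
\[
2\E[\Gamma_2]+\sum_ep_eq_e(q_e-p_e)\E[G_e\omega(D_e)]=O(R),\qquad
\sum_ep_eq_e\E[G_eD_e\omega(D_e)]=O(R).
\]
Since $|\omega(x)-\chi(x)|\lesssim x\omega(x)$ for $x\geq0$, the second
relation allows us to replace $\omega$ with $\chi$ in the first.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\rho\leq1$, then
\[
c\rho-C\big(\Lambda+\sqrt{\rho\Lambda}\big)\leq\gamma\leq C\rho-c\Lambda .
\]
\end{lemma}

\begin{proof}
For the upper bound, write $q_e-p_e=2q_e-1$. By Lemmas \ref{lem:pos} and
\ref{lem:D},
\[
\sum_eq_ey_e\lesssim\sum_e(q_eb_e)^2p_e\E[G_e]\lesssim\rho .
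\]
Both $G_e$ and $\chi(D_e)$ are increasing functions of the edge indicators.
For dense $e$, the inequalities of Harris and Jensen therefore give
\[
y_e\geq p_eq_e\E[G_e]\,\chi(\E[D_e])\gtrsim q_ea_e^2(1\wedge a_e).
\]
There are $\approx n^{|e|}$ edges of size $|e|$, so
$\sum_ey_e\gtrsim\Lambda$. Together with $\E[\Gamma_2]\lesssim\rho$, this
proves the upper bound.

For the lower bound, recall that $\E[\Gamma_2]\geq0$ and that
$q_e-p_e\geq1/3$ for sparse $e$. Thus
\begin{equation}\label{eq:gl}
\gamma\geq\frac13\sum_ey_e-\frac43\sum_{e\text{ dense}}y_e .
\end{equation}
By \eqref{eq:b}, there is $x_0\approx\rho$ with $x_0\leq1$ and
$x_0\sum_ep_e\E[G_e]\leq1/2$. For all $x\geq0$ we have
$\chi(x)\geq\frac{x_0}2(x-x_0)$, and hence
\[
\sum_ey_e\geq\frac{x_0}2\Big(\E[\Gamma_1]-\frac12\Big)\gtrsim\rho .
\]
For dense $e$, the pointwise bound $G_e\lesssim a_e$ gives
$y_e\lesssim q_ea_e\E[D_e(1\wedge D_e)]\lesssim q_ea_e^2(1\wedge b_e)$.
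Therefore
\[
\sum_{e\text{ dense}}y_e\lesssim
\sum_{e\in E(H):\,p_e>1/3}t_e\big((1\wedge a_e)+\rho\big)
\lesssim\Lambda+\sqrt{\rho\Lambda}.
\]
In the last step we used $\rho t_e\leq1\wedge a_e$, which follows from
\eqref{eq:t} and implies $(\rho t_e)^2\leq\rho t_e(1\wedge a_e)$. It remains
to insert the last two displays into \eqref{eq:gl}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
In view of Theorem \ref{thm:upper}, we need to show $d^-\gtrsim\Delta$. Let
$\rho\leq1$. If $C_0$ is large enough, Lemma \ref{lem:sign} gives
$|\gamma|\gtrsim\Delta$ under either assumption of the theorem. Since
$\rho\leq\Delta$, Proposition \ref{prop:gamma} yields
$\Delta\lesssim d^-+\sqrt\rho\,\Delta$. This proves the claim when $\rho$ is
below some constant $\rho_0\in(0,1)$.

If $\rho\geq\rho_0$, we use the support argument of \cite{MNS}. By
\eqref{eq:musigma}, $W\geq-\mu/\sigma\geq-C$. The function
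$h(x)=1\wedge(-C-x)_+$ satisfies $h(W)=0$, while $\E[h(\cN)]$ is a positive
constant. By Proposition \ref{prop:test}, $d^-\gtrsim1\gtrsim\Delta$.
\end{proof}

\section{The exceptional edge probability}\label{sec:homo}

In this section the model is homogeneous, $q=1-p$ and $v=v_H$. Since
$1-P_F\approx q$, we have $\rho^2\approx q/\Phi$. If $p\leq1/3$, then
$\Lambda=0$. If $p>1/3$, then $\Phi\approx n^k$, $t_e\approx n^{k-|e|}$ and
$a_e\approx n^{k-|e|}(qn^k)^{-1/2}$, so that
\[
\Lambda\approx1\wedge(qn^k)^{-1/2}\gtrsim q^{-1/2}\rho .
\]
This proves \eqref{eq:homoDelta}. It also lets us fix $\eta=\eta(H)>0$, with
$p^*<1-2\eta$, such that Theorem \ref{thm:lower} applies to all $p$ outside
$I=[1/3,1-\eta]$. For those $p$ we have $d^\pm\approx\Delta$ and
$|p-p^*|\approx1$, so Theorem \ref{thm:homo} holds. From now on we assume that
$p\in I$. Then
\[
\Delta\approx\varepsilon:=n^{-k/2},\qquad\sigma\approx\varepsilon n^v .
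\]

We use the following result \cite[Theorem 9.1.7]{FMN}. If $M$ random
variables, bounded by $1$ in absolute value, have a dependency graph of
maximal degree $D$, then the $r$-th cumulant of their sum is at most
$2^{r-1}r^{r-2}M(D+1)^{r-1}$ in absolute value. For the family
$(X_A)_{A\in\cA}$ we have $M\lesssim n^v$ and $D+1\lesssim n^{v-k}$. Hence
$|\kappa_r|\leq r!\,(C\varepsilon)^{r-2}$ for all $r\geq3$. Consequently,
there is $c_1>0$ such that for $|s|\leq c_1/\varepsilon$,
\begin{equation}\label{eq:L}
\varphi(s)=e^{-s^2/2+L(s)},\qquad
L(s)=\sum_{r\geq3}\frac{\kappa_r(is)^r}{r!},\qquad|L(s)|\leq\frac{s^2}4 .
\end{equation}
The identity holds near zero by definition, and extends by analyticity.

\begin{lemma}\label{lem:cum}
There is a continuous positive function $\beta$ on $I$ such that
\[
\kappa_3=\varepsilon\big(\beta(p)(p^*-p)+O(1/n)\big).
\]
Moreover, $|\kappa_3|+|\kappa_4|\gtrsim\varepsilon^2$.
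\end{lemma}

\begin{proof}
Let $r\in\{2,3,4\}$. The $r$-th cumulant of $Z$ is the sum of the joint
cumulants of $(X_{A_1},\ldots,X_{A_r})$ over $\cA^r$. A term vanishes unless
the copies can be ordered so that each one after the first shares an edge with
an earlier one. Such a tuple covers at most $v+(r-1)(v-k)$ vertices. Tuples
covering fewer vertices contribute $O(n^{v+(r-1)(v-k)-1})$. In the remaining
ones, each new copy meets the earlier copies exactly in the vertices of one
common edge of size $k$. The sets $\{i:e\in A_i\}$, taken over the shared
edges $e$, then form the blocks of a hypertree on $[r]$; that is, their
incidence graph with $[r]$ is a tree.

Put $N=\binom nk$. Each $k$-set is an edge of $m|\cA|/N$ copies. Adding the
copies one by one, we see that the number of tuples with a given hypertree is
\[
\big(1+O(1/n)\big)(m|\cA|)^rN^{1-r}\prod_{i=1}^r\prod_{j=1}^{d_i-1}(m-j),
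\]
where $d_i$ is the number of blocks containing $i$.

Write $X_A=P_H\prod_{e\in A}(X_e/p)$ and $x=q/p$. The first four cumulants of
$X_e/p$ are
\[
\nu_1=1,\qquad\nu_2=x,\qquad\nu_3=x(x-1),\qquad\nu_4=x(1-4x+x^2).
\]
The Leonov--Shiryaev formula \cite{LS} expresses a joint cumulant of $r$
products as a sum over those partitions of the set of all factors that connect
the $r$ products. Each partition contributes the product of the joint
cumulants of its parts. By independence, a part may involve only one edge. In
a hypertree, connectivity then forces all occurrences of an edge to lie in the
same part. So the joint cumulant equals $P_H^r\prod_B\nu_{|B|}$, the product
being over the blocks.

On two points there is one hypertree. On three points there are the single
block and three paths. On four points there are the single block, twelve
hypertrees with blocks of sizes $3$ and $2$, twelve paths and four stars.
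Hence the $r$-th cumulant of $Z$ is $(m\mu)^rN^{1-r}(\tau_r+O(1/n))$, where
$\tau_2=x$ and
\begin{align*}
\tau_3&=\nu_3+3(m-1)\nu_2^2=x\big((3m-2)x-1\big)
=\frac{(3m-1)x}{p}\,(p^*-p),\\
\tau_4&=\nu_4+12(m-1)\nu_3\nu_2+\big(12(m-1)^2+4(m-1)(m-2)\big)\nu_2^3\\
&=x\big(1-4(3m-2)x+(4m-3)^2x^2\big).
\end{align*}
Thus $\kappa_r=N^{1-r/2}(\tau_rx^{-r/2}+O(1/n))$, and the first assertion
follows. At $p=p^*$ we have $x=1/(3m-2)$ and
\[
\frac{\tau_4}x=-3+\Big(\frac{4m-3}{3m-2}\Big)^2\leq-3+\frac{16}9<0 .
\]
Therefore $|\kappa_4|\gtrsim\varepsilon^2$ in a fixed neighbourhood of $p^*$,
and $|\kappa_3|\gtrsim\varepsilon$ on the rest of $I$.
\end{proof}

To get below the rate $\varepsilon$, we need to control $\varphi$ beyond the
range of \eqref{eq:L}.

\begin{lemma}\label{lem:char}
Let $u$ be the smallest size of the union of two distinct edges of $H$, and
assume that $u<2k$. There is $c_2>0$ such that, for every fixed $M$,
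\[
|\varphi(s)|=O(n^{-M})\qquad\text{uniformly in $p\in I$ and }\
c_1n^{k/2}\leq|s|\leq c_2n^{u-k/2}.
\]
\end{lemma}

\begin{proof}
We will find many disjoint sets of vertices on which $W$ is, conditionally,
close to a sum of independent terms. We use hypercontractivity in the
following form \cite[Chapter 10]{OD}: a polynomial $Q$ of degree at most $e_H$
in independent Bernoulli variables with parameter $p\in I$ satisfies
$\E[Q^{2j}]\leq C_j(\E[Q^2])^j$, with $C_j$ depending only on $j$ and $H$.

\smallskip\noindent\emph{Step 1: conditioning.}
Let $\theta>0$ be a small constant, to be fixed in Step 3, and put
$c_2=\theta u^{-u/2}$. Define
$\ell=\lfloor(\theta n^{u-k/2}/|s|)^{2/u}\rfloor$. Then
$u\leq\ell\lesssim n^{2-2k/u}\leq n^{1-1/u}$, and
\begin{equation}\label{eq:ell}
2^{-u}\theta^2\leq s^2n^k(\ell/n^2)^u\leq\theta^2 .
\end{equation}
Choose $J=\lceil\log^2n\rceil$ disjoint sets $V_1,\ldots,V_J\subseteq[n]$ of
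size $\ell$. For large $n$, at least $n/2$ vertices lie in none of them, and
we call these vertices \emph{free}. An edge is \emph{inner} if it is contained
in some $V_i$, and \emph{outer} otherwise. Let $\E'$ denote the conditional
expectation given all outer edges. With
$\widetilde X_e=(X_e-p)/\sqrt{pq}$ we have the conditionally orthogonal
expansion
\[
W=\sum_Bw_B\prod_{e\in B}\widetilde X_e,\qquad
w_B=\frac{(pq)^{|B|/2}}\sigma\sum_{A\supseteq B}\E'[X_{A\setminus B}]
\quad(B\neq\emptyset),
\]
where $B$ runs over sets of inner edges that are contained in a copy of $H$.
For $B\neq\emptyset$,
\begin{equation}\label{eq:wB}
0\leq w_B\lesssim n^{k/2-v_B}.
\end{equation}
Write $W=w_\emptyset+\sum_{i=1}^JW_i+R$, where $W_i$ collects the non-empty
sets $B$ lying within $V_i$. Each set $B$ occurring in $R$ has edges in two
different sets $V_i$, so $v_B\geq2k\geq u+1$. By \eqref{eq:wB},
\eqref{eq:ell} and $J\ell\leq n$,
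\begin{equation}\label{eq:R}
s^2\E'[R^2]\lesssim s^2n^k(J\ell/n^2)^{u+1}\lesssim J^u/n\lesssim n^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: many coefficients are large.}
Fix two edges of $H$ whose union has size $u$. Call a pair $B$ of inner edges
\emph{special} if it is isomorphic to this pair. The two edges intersect, so
they lie in the same $V_i$. Each $V_i$ contains at least
$\binom\ell u\gtrsim\ell^u$ special pairs.

For a special $B$, let $N_B$ count the copies $A\supseteq B$ whose remaining
$v-u$ vertices are free and whose outer edges are all present. Then
$w_B\gtrsim N_B/\sigma$ and $\E[N_B]\gtrsim n^{v-u}$. If $v=u$, the number
$N_B$ is deterministic. Otherwise, every outer edge of such a copy contains a
free vertex, and we group these edges by their largest free vertex. There are
at most $n$ independent groups, and changing one of them changes $N_B$ by
$O(n^{v-u-1})$. The bounded differences inequality gives
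$\P(N_B<\E[N_B]/2)\leq e^{-cn}$. Thus, outside an event of probability
$O(n^ue^{-cn})$,
\begin{equation}\label{eq:good}
w_B\gtrsim n^{k/2-u}\qquad\text{for all special }B.
\end{equation}
We fix a configuration of outer edges satisfying \eqref{eq:good}.

\smallskip\noindent\emph{Step 3: a single set $V_i$.}
Split the edges contained in $V_i$ into two classes so that at least half of
the special pairs in $V_i$ meet both classes. A random splitting achieves this
on average. Write $W_i=W_i(\xi,\zeta)$, where $\xi$ and $\zeta$ are the
indicator vectors of the two classes. Let $\xi',\zeta'$ be independent copies
of them, and put
\[
Q=W_i(\xi,\zeta)-W_i(\xi',\zeta)-W_i(\xi,\zeta')+W_i(\xi',\zeta').
\]
Two applications of the Cauchy--Schwarz inequality give
$|\E'[e^{isW_i}]|^4\leq\E'[\cos(sQ)]$. By orthogonality,
$\E'[Q^2]=4\sum w_B^2$, the sum being over the sets $B$ within $V_i$ that meet
both classes. All of them have $v_B\geq u$. Hence \eqref{eq:ell},
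\eqref{eq:wB} and \eqref{eq:good} give $s^2\E'[Q^2]\approx\theta^2$, with
constants independent of $\theta$. By $\cos y\leq1-y^2/2+y^4/24$ and
hypercontractivity, $\E'[\cos(sQ)]\leq1-c\theta^2+C\theta^4$. Fixing $\theta$
small enough, we obtain $|\E'[e^{isW_i}]|\leq1-c_3$ for all $i$, with a
constant $c_3\in(0,1)$.

\smallskip\noindent\emph{Step 4: the remainder.}
Fix $j\geq1$ and replace $e^{isR}$ by $\sum_{r<2j}(isR)^r/r!$. By
\eqref{eq:R} and hypercontractivity, this changes $\E'[e^{isW}]$ by at most
$\E'[(sR)^{2j}]=O(n^{-j/2})$. The Taylor polynomial is a linear combination of
products of at most $2je_H$ of the bounded variables $\widetilde X_e$, and the
absolute values of its coefficients sum to $n^{O(j)}$. Each product is
conditionally independent of all but at most $2je_H$ of the conditionally
independent variables $W_i$. Therefore
\[
|\E'[e^{isW}]|\leq n^{O(j)}(1-c_3)^{J-2je_H}+O(n^{-j/2}).
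\]
The first term decays faster than any power of $n$. Since $j$ is arbitrary,
averaging over the outer edges completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:homo}}]
As explained above, we may assume that $p\in I$.

(a) By \eqref{eq:L} and the bound on the cumulants, for $0\leq s\leq1$ we have
\[
e^{s^2/2}\varphi(s)-1=-\frac{i\kappa_3s^3}6+\frac{\kappa_4s^4}{24}
+O(\kappa_3^2+\varepsilon^3).
\]
Fix a non-zero smooth function $w\geq0$ supported in $(0,1)$. The integral of
the left-hand side against $w$ equals $\E[h(W)]-\E[h(\cN)]$ for the Schwartz
function $h(x)=\int e^{isx+s^2/2}w(s)\,ds$. By Proposition \ref{prop:test} it
is $O(d^-)$. Taking real and imaginary parts, we get
\[
|\kappa_3|+|\kappa_4|\lesssim d^-+\kappa_3^2+\varepsilon^3 .
\]
By Lemma \ref{lem:cum}, the last two terms are
$O(\varepsilon(|\kappa_3|+|\kappa_4|))$. Hence
$d^-\gtrsim|\kappa_3|+|\kappa_4|$, and both claims follow from the same lemma.

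(b) Here $k+1\leq u<2k$, so $k\geq2$. Put
$\Xi(s)=\varphi(s)-e^{-s^2/2}$, $\delta=|\kappa_3|+\varepsilon^2$ and
$T=c_2n^{u-k/2}$. For $|s|\leq c_1/\varepsilon$, the bound on the cumulants
gives $|L(s)|+|sL'(s)|\lesssim\delta(|s|^3+s^4)$. By \eqref{eq:L}, in this
range
\[
|\Xi(s)|+|s\,\Xi'(s)|\lesssim\delta\,|s|^3(1+|s|)^3e^{-s^2/4}.
\]
For $c_1/\varepsilon\leq|s|\leq T$, Lemma \ref{lem:char} gives
$\Xi(s)=O(n^{-M})$ for every $M$. Since $|\Xi''|\leq2$, comparing $\Xi'$ with
a difference quotient of step $n^{-M/2}$ shows that $\Xi'(s)=O(n^{-M/2})$
there. Proposition \ref{prop:smooth} and Lemma \ref{lem:cum} now yield
\[
d^+\lesssim|\kappa_3|+\varepsilon^2+n^{k/2-u}
\lesssim\Big(|p-p^*|+\frac1n\Big)\varepsilon .
\]

(c) We have to show that $d^-\gtrsim\varepsilon$. Let $Y$ be the number of
edges of size $k$ that are present, and let $\cA'$ be the family of $m$-sets
of such edges in $\cE$ that are not pairwise disjoint. Then
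$Z=\binom Ym-\sum_{A\in\cA'}X_A$. Expand the last sum in the orthogonal
products $\prod_{e\in B}(X_e-p)$. By symmetry, the terms with $|B|\leq1$ add
up to a function of $Y$. The sum $R$ of the other terms satisfies
\[
\E[R^2]\leq\sum_{|B|\geq2}|\{A\in\cA':A\supseteq B\}|^2
\lesssim|\cA'|\,n^{k(m-2)}\lesssim n^{2k(m-1)-1}
\approx\frac{(\sigma\varepsilon)^2}n .
\]
Here we counted pairs of members of $\cA'$ with at least two common edges, and
used $|\cA'|\lesssim n^{km-1}$ and $v=km$.

Thus $W+R/\sigma$ is a function of $Y$. Since
$\Var[Y]\leq\varepsilon^{-2}/4$, Chebyshev's inequality provides a set
$\Sigma$ of at most $3/\varepsilon$ points such that
$\P(W+R/\sigma\in\Sigma)\geq3/4$. Let
$h(x)=(1-4\operatorname{dist}(x,\Sigma)/\varepsilon)_+$. Then
\[
\E[h(W)]\geq\frac34-\frac{4\E|R|}{\sigma\varepsilon}=\frac34-O(n^{-1/2}),
\qquad\E[h(\cN)]\leq\frac{\|h\|_1}{\sqrt{2\pi}}\leq\frac38 .
\]
As $\|h'\|_\infty\leq4/\varepsilon$ and $\|h'\|_1\leq6/\varepsilon$,
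Proposition \ref{prop:test} gives $d^-\gtrsim\varepsilon$.
\end{proof}

\section{Appendix}

The two facts below are classical and hold for any standardized random
variable $W$. We include short proofs. Both rely on the formulas
$d_W=\|\Psi\|_1$ and $d_K=\|\Psi\|_\infty$, where
$\Psi(x)=\P(W\leq x)-\P(\cN\leq x)$.

\begin{proposition}\label{prop:test}
If $h$ is absolutely continuous and $h'\in L^1\cap L^\infty$, then
\[
|\E[h(W)]-\E[h(\cN)]|\leq d^-\max\{\|h'\|_1,\|h'\|_\infty\}.
\]
\end{proposition}

\begin{proof}
The difference of expectations equals $-\int h'\Psi$. Its modulus is at most
$\|h'\|_1d_K$, and also at most $\|h'\|_\infty d_W$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $\Theta(s)=(\varphi(s)-e^{-s^2/2})/s$ and $T\geq1$. Then, with absolute
constants,
\[
d_K\lesssim\frac1T+\int_{-T}^T|\Theta(s)|\,ds,\qquad
d_W\lesssim\frac1T+\Big(\int_{-T}^T\big(|\Theta(s)|^2+|\Theta'(s)|^2\big)\,ds
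\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The first bound is Esseen's smoothing inequality. For the second, let $Y$ be
independent of $W$ and $\cN$, with density proportional to
$(\sin(x/4)/x)^4$. Then $\E|Y|<\infty$, and the characteristic function
$\vartheta$ of $Y$ is supported in $[-1,1]$ and has a bounded derivative. Let
$\Psi_T$ be the difference of the distribution functions of $W+Y/T$ and
$\cN+Y/T$. We have $d_W\leq2\E|Y|/T+\|\Psi_T\|_1$, and the Fourier transform
of $\Psi_T$ is $\widehat\Psi_T(s)=i\Theta(s)\vartheta(s/T)$. The
Cauchy--Schwarz inequality and Plancherel's theorem give
$\|\Psi_T\|_1\lesssim\|\widehat\Psi_T\|_2+\|\widehat\Psi_T'\|_2$, as required.
\end{proof}

\end{document}
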